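\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{Vertex couplings as limits of singularly scaled potentials:\\ the exact class and the exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operators $H_\eps=-\frac{\D^2}{\D x^2}+\frac{\lambda(\eps)}{\eps^2}Q\big(\frac{x}{\eps}\big)$ on a star graph with a Kirchhoff vertex, where $Q$ is a locally integrable Hermitian matrix function. For $\lambda\equiv1$ we find a necessary and sufficient condition for their norm-resolvent convergence to a Laplacian with a vertex coupling, without any other assumption on $Q$. If $x^2Q(x)$ is bounded below at infinity and $\lambda(\eps)\to1$, we show that $H_\eps$ is asymptotic to such Laplacians if and only if $x\int_x^\infty Q\to0$. This condition is weaker than the Faddeev--Marchenko one. The coupling is given explicitly, and it may drift with $\eps$. We also find the optimal convergence rates for power-like decay, identify the attainable couplings, and prove the corresponding result for the on-shell scattering matrices.
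\end{abstract}

\section{Introduction}

The Hamiltonian of a quantum graph is specified only after one says how the wave functions are matched at the vertices, and a vertex of degree $n$ admits an $n^2$-parameter family of self-adjoint matching conditions \cite{BK}. One way to give them a physical meaning is to keep the Kirchhoff conditions, add a potential, and shrink it to the vertex. To get beyond the $\delta$ coupling on a star graph one uses the family
\begin{equation}\label{Heps}
H_\eps=-\frac{\D^2}{\D x^2}+V_\eps,\qquad V_\eps(x)=\frac{\lambda(\eps)}{\eps^2}\,Q\Big(\frac x\eps\Big),\qquad \lambda(\eps)\to1 .
\end{equation}
The question is for which $Q$ these operators converge to a Laplacian with a vertex coupling, what the coupling is, and how fast the convergence is.

For two edges, that is, on the line, the problem goes back to \v{S}eba \cite{Se}. Generically the halflines decouple in the limit, while a zero-energy resonance produces a nontrivial point interaction. This was proved for exponentially decaying potentials of nonzero mean in \cite{ACF,CE} and for compactly supported ones in \cite{GH1}. The widest class treated so far appears to be the Faddeev--Marchenko class, $\int(1+|x|)|Q|\,\D x<\infty$. Golovaty and Hryniv \cite{GH2} proved the norm-resolvent convergence in this class for $\lambda\equiv1$, without a rate, and remarked that the result seemingly cannot be extended any further.

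On star graphs, following Man'ko's work on three edges \cite{Ma}, Exner and Manko \cite{EM} considered any number of edges, a bounded compactly supported $Q$ and an analytic $\lambda(\cdot)$. They found the limit coupling, bounded the difference of the resolvents by $C\sqrt\eps$, and proved convergence of the scattering matrices. Golovaty \cite{Go} added $\delta$-like and Coulomb-type terms, still with a compactly supported $Q$, and wrote the limit conditions in the invariant form which we use below. A related result is the continuity at zero energy of the scattering matrix for matrix potentials of the Faddeev--Marchenko class \cite{AKW}. If the graph itself may be modified, every coupling can be approximated \cite{CET}.

Here we extend the theorem of \cite{EM} to its exact range of validity. For $\lambda\equiv1$ we characterize all locally integrable $Q$ for which the limit exists and is a Laplacian with a vertex coupling. Under a one-sided bound on $Q$ the criterion becomes an explicit decay condition, valid for every $\lambda(\eps)\to1$. It admits tails such as $1/(x^2\log x)$, so convergence does persist beyond the Faddeev--Marchenko class. What is new there is that the coupling is determined by the resonant solutions at the distance $1/\eps$, and so it need not settle down. We also find the sharp rates. For compactly supported $Q$, the order $\sqrt\eps$ of \cite{EM} is attained precisely when there is a nonconstant resonant solution, and otherwise it improves to $\eps$.

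Several ingredients come from elsewhere. We estimate resolvents by constructing approximate solutions in the operator domain, as in \cite{GH1,EM}. Our explicit decay condition is the one occurring in the form-compactness criterion of Maz'ya and Verbitsky \cite{MV}, and the link between $x\int_x^\infty Q\to0$ and slowly varying solutions is classical in the scalar case \cite{Mar}. We also use quasi-derivatives as in \cite{SS} and a dichotomy argument of Perron's type \cite{Pe}. The main new tool is a two-sided estimate of the resolvent difference in terms of local zero-energy data.

The results are stated in the next section. Section~\ref{s:loc} contains the two-sided estimate, and the remaining three sections deal with the convergence, its rate, and scattering.

\section{Preliminaries and main results}

We identify functions on the star graph of $n$ halflines with $\C^n$-valued functions on $[0,\infty)$. The scalar product $\la\cdot,\cdot\ra$ of $\C^n$ is linear in the second argument, matrices carry the Hilbert--Schmidt norm, and $\|y\|^2_{H^2}=\|y\|_{L^2}^2+\|y''\|_{L^2}^2$.

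A \emph{coupling} is an $n$-dimensional subspace of $\C^n\oplus\C^n$ of the form
\[
\Lambda(M,B)=\{(a,b):\ a\in M,\ P_Mb=Ba\},
\]
where $M\subset\C^n$ is a subspace, $P_M$ is the orthogonal projection onto it, and $B$ is a Hermitian operator in $M$. The \emph{vertex Laplacian} $L_\Lambda$ acts as $-y''$ on the functions $y\in H^2$ with $(y(0),y'(0))\in\Lambda$. This describes all self-adjoint matching conditions \cite[Thm~1.4.4]{BK}. The Kirchhoff coupling is $\Lambda(\C\one,0)$ with $\one=(1,\dots,1)^\top$. For self-adjoint operators we put
\[
d(A,A')=\|(A-\I)^{-1}-(A'-\I)^{-1}\| ;
\]
any other nonreal spectral parameter gives an equivalent distance. The couplings form a compact subset of the Grassmannian, and $\Lambda\mapsto L_\Lambda$ is injective and, by Krein's formula, continuous with respect to $d$. Hence $L_{\Lambda_\eps}$ converges if and only if $\Lambda_\eps$ does.

A \emph{potential} is a function $V\in L^1_{\rm loc}[0,\infty)$ whose values are Hermitian $n\times n$ matrices. Diagonal potentials correspond to real functions on the graph. We write $\ell_Vu=-u''+Vu$, it being understood that $u$ and $u'$ are locally absolutely continuous. Consider $\ell_V$ on the compactly supported $u$ which satisfy the Kirchhoff conditions and have $\ell_Vu\in L^2$. Any self-adjoint extension of this operator is called a \emph{realization} of $\ell_V$, and $H_\eps$ denotes a realization of $\ell_{V_\eps}$. Under condition (F) or (D) below there is exactly one for small $\eps$. We say that $H_\eps$ is \emph{asymptotic to} the couplings $\Lambda_\eps$ if $d(H_\eps,L_{\Lambda_\eps})\to0$ as $\eps\to0$.

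A \emph{resonant solution} is a solution of $\ell_Q\psi=0$ which satisfies the Kirchhoff conditions and has $(1+x)^{-1}\psi\in L^2$. These form a space $\cR$, and we set
\[
[\psi]_\eps=\eps\int_{1/\eps}^{2/\eps}\psi\,\D x,\qquad M_\eps=\{[\psi]_\eps:\ \psi\in\cR\}.
\]
The \emph{Cauchy function} $K_V(\cdot,s)$ is the matrix solution of $\ell_VK=0$ with $K_V(s,s)=0$ and $\partial_xK_V(s,s)=I$. Thus $K_0(x,s)=(x-s)I$. We call $Q$ \emph{asymptotically free} if
\begin{equation}\tag{F}
\lim_{R\to\infty}\ \sup_{\tau\ge R}\ \frac1{R^4}\iint_{(\tau,\tau+2R)^2}|K_Q(x,s)-(x-s)I|^2\,\D x\,\D s=0 .
\end{equation}

\begin{thm}\label{t:crit}
Let $Q$ be an arbitrary potential and $\lambda\equiv1$. Then $H_\eps$ is asymptotic to some family of couplings if and only if {\rm(F)} holds, and in that case it is asymptotic to $\Lambda(M_\eps,0)$. Consequently, $H_\eps$ converges in the norm-resolvent sense to a vertex Laplacian if and only if {\rm(F)} holds and $M_\eps$ has a limit $M$. The limit coupling is then $\Lambda(M,0)$.
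\end{thm}

The explicit counterpart of (F) is the existence of a Hermitian matrix function $W$ such that
\begin{equation}\tag{D}
W'=-Q,\qquad \omega(x):=\Big(x\int_x^\infty|W|^2\,\D s\Big)^{1/2}\to0\quad\text{as }x\to\infty .
\end{equation}
It holds, for instance, if $x\int_x^\infty Q\to0$, where the integral may converge only conditionally.

\begin{thm}\label{t:main}
Assume {\rm(D)} and let $\lambda(\eps)\to1$.

{\rm(a)} The form $q(\chi,\psi)=\int_0^\infty\la\chi',\psi'\ra\,\D x$ is finite on $\cR$, and $\psi\mapsto[\psi]_\eps$ is injective on $\cR$ for small $\eps$. The family $H_\eps$ is asymptotic to $\Lambda_\eps=\Lambda(M_\eps,B_\eps)$, where
\begin{equation}\label{Beps}
\la[\chi]_\eps,B_\eps[\psi]_\eps\ra=-\frac{\lambda(\eps)-1}{\eps}\,q(\chi,\psi),\qquad\chi,\psi\in\cR .
\end{equation}
In particular, $H_\eps$ converges in the norm-resolvent sense if and only if $\Lambda_\eps$ converges.

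{\rm(b)} Suppose in addition that $\int^\infty\omega(x)x^{-1}\D x<\infty$, which is true in the Faddeev--Marchenko class, and that $(\lambda(\eps)-1)/\eps\to\lambda_1\in\mathbb R$. Then every $\psi\in\cR$ has a limit $\psi(\infty)$, which is nonzero unless $\psi=0$, and $H_\eps$ converges to $H=L_{\Lambda(M,B)}$, where
\[
M=\{\psi(\infty):\ \psi\in\cR\},\qquad\la\chi(\infty),B\psi(\infty)\ra=-\lambda_1q(\chi,\psi).
\]
\end{thm}

If the negative part $Q_-$ of $Q$ is not too large, (D) is necessary, even for strong convergence.

\begin{thm}\label{t:nec}
Let $\int_x^{2x}|Q_-|\,\D s=O(1/x)$ as $x\to\infty$, and $\lambda(\eps)\to1$. If $(H_\eps-\I)^{-1}-(L_{\Lambda_\eps}-\I)^{-1}\to0$ strongly for some couplings $\Lambda_\eps$, then {\rm(D)} holds and $\int_x^\infty|Q|\,\D s=O(1/x)$. If $Q(x)\ge-Cx^{-2}I$ for large $x$, then {\rm(D)} is equivalent to $x\int_x^\infty Q\,\D s\to0$.
\end{thm}

\begin{rems}\label{rems}
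(a) For compactly supported $Q$ we have $-q(\chi,\psi)=\int\la\chi,Q\psi\ra\,\D x$, so $H$ is the limit operator of \cite{EM}. Theorem~\ref{t:main}(b) with $n=2$ and $\lambda\equiv1$ contains the theorem of \cite{GH2}.

(b) Let $n=2$, $\lambda\equiv1$ and $Q=\mathrm{diag}(\varphi_1''/\varphi_1,\varphi_2''/\varphi_2)$ with smooth positive $\varphi_j$ equal to one near the origin. For large $x$ let $(\varphi_1,\varphi_2)$ be one of the pairs
\[
(\log x,\ \vartheta\log x),\qquad(1,\ \log x),\qquad(1,\ 2+\sin\log\log x).
\]
In each case $Q=O(1/(x^2\log x))$ satisfies (D) but is not in the Faddeev--Marchenko class, and $\cR$ is spanned by $(\varphi_1,\varphi_2)^\top$. The first pair gives the point interaction $y_2(0)=\vartheta y_1(0)$, $y_1'(0)+\vartheta y_2'(0)=0$. The second gives a Dirichlet and a Neumann halfline, a limit which does not occur in \cite{GH2}. For the third pair there is no limit, so the condition on $M_\eps$ in Theorem~\ref{t:crit} is not redundant.

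(c) Some one-sided bound is needed in Theorem~\ref{t:nec}. Let $Q=(\varphi''/\varphi)I$, where $\varphi>0$ is smooth, constant near the origin, and equal to $1+x^{-1}\sin x^2$ for large $x$. Since $K_Q(x,s)=\varphi(x)\varphi(s)\int_s^x\varphi^{-2}\,\D t\,I$, condition (F) holds, and for $\lambda\equiv1$ the limit is the Kirchhoff Laplacian. However, (D) fails, because $\varphi\one\in\cR$ and $\varphi'\notin L^2$. For such potentials and nonconstant $\lambda(\cdot)$ we have only the less explicit criterion contained in Proposition~\ref{p:two}.

(d) Apart from the examples and Proposition~\ref{p:att}, we use only the fact that the Kirchhoff coupling has the form $\Lambda(M_0,0)$. It can thus be replaced by any other coupling of this form.
\end{rems}

Next we turn to the rate. For $\alpha>0$ and $p=1,2$ put
\[
\rho_p(\eps)=\big\|(1+x/\eps)^{-\alpha}\big\|_{L^p(0,1)}\asymp
\begin{cases}\eps^\alpha,&\alpha<1/p,\\ (\eps|\log\eps|)^{1/p},&\alpha=1/p,\\ \eps^{1/p},&\alpha>1/p.\end{cases}
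\]

\begin{thm}\label{t:rate}
Let $\omega(x)=O(x^{-\alpha})$ and $\lambda(\eps)=1+\lambda_1\eps+O(\eps^2)$. For small $\eps$ the following holds.

{\rm(a)} If all resonant solutions are constant, in particular if $\cR=\{0\}$, then $d(H_\eps,H)\le C\rho_1(\eps)$.

{\rm(b)} Otherwise $c\sqrt\eps\le d(H_\eps,H)\le C\rho_2(\eps)$.

\noindent For every $\alpha>0$, each of the two upper bounds is attained, up to a constant factor, by a diagonal potential $Q=O(x^{-2-\alpha})$.
\end{thm}

Finally, let $Q$ be integrable and $k>0$. The equation $\ell_{V_\eps}f=k^2f$ has Jost solutions $f_\pm\sim\E^{\pm\I kx}I$, and the on-shell scattering matrix is the unitary matrix $\cS_\eps(k)$ for which the columns of $f_-+f_+\cS_\eps(k)$ satisfy the Kirchhoff conditions. The matrix $\cS_\Lambda(k)$ of $L_\Lambda$ is defined in the same way, using $\E^{\pm\I kx}I$ and the coupling $\Lambda$.

\begin{thm}\label{t:scat}
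Assume {\rm(D)}, $\int_x^\infty|Q|\,\D s=O(1/x)$ and $\lambda(\eps)\to1$, and let $\Lambda_\eps$ be as in Theorem~\ref{t:main}. Then $\cS_\eps(k)-\cS_{\Lambda_\eps}(k)\to0$, locally uniformly in $k>0$.
\end{thm}

The letters $c$ and $C$ denote positive constants which may change from line to line. In Section~\ref{s:loc} they depend on $n$ only. Later they may depend on $Q$ and $\lambda(\cdot)$, but never on $\eps$.

\section{The local comparison}\label{s:loc}

In this section $V$ is an arbitrary potential, $J\subset(0,\infty)$ is an interval of length between $1$ and $3$, and unlabeled norms refer to $L^2(J)$. Let $N_V(J)$ be the $2n$-dimensional space of solutions of $\ell_Vu=0$ on $J$, so that $N_0(J)$ consists of the affine functions. The Wronskian $\{u,v\}=\la u,v'\ra-\la u',v\ra$ of two solutions is constant, which implies $K_V(s,x)=-K_V(x,s)^*$. We define
\[
(G_Vg)(x)=-\int_{\inf J}^xK_V(x,s)g(s)\,\D s,\qquad(T_Vg)(x)=-\int_JK_V(x,s)g(s)\,\D s .
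\]
Then $\ell_VG_Vg=g$, and $T_V=G_V-G_V^*$ maps into $N_V(J)$. The Cauchy data of $G_Vg$ vanish at the left end of $J$ and agree with those of $T_Vg$ at the right end. Both $\|G_V-G_0\|$ and $\|T_V-T_0\|$ are bounded by
\[
\kappa(V,J)=\|K_V-K_0\|_{L^2(J\times J)} .
\]

\begin{lem}\label{l:loc}
If $\kappa=\kappa(V,J)\le c$, the following holds.

{\rm(i)} There is a linear bijection $\iota:N_0(J)\to N_V(J)$ such that
\[
\|\iota y-y\|\le C\kappa\|y\|,\qquad|\{\iota z,\iota y\}-\{z,y\}|\le C\kappa\|z\|\|y\| .
\]

{\rm(ii)} For each $v\in N_V(J)$ there is an $h$ with $\|h\|\le C\|v\|$ such that $G_Vh$ and $v$ have the same Cauchy data at the right end of $J$.
\end{lem}

\begin{proof}
The operator $T_0$ is skew-adjoint with range $N_0(J)$, hence invertible on this space. Put $\iota=T_VT_0^{-1}$. The first inequality is immediate, and it shows that $\iota$ is injective, hence bijective. For $v=\iota y$ the function $h=T_0^{-1}y$ satisfies $T_Vh=v$, which gives (ii). Green's formula applied to $G_Vh$ and to $G_0h$ yields $\{\iota z,\iota y\}=-\int_J\la\iota z,h\ra$ and $\{z,y\}=-\int_J\la z,h\ra$, and the second inequality follows.
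\end{proof}

We measure the effect of $V$ away from the vertex by
\[
\kappa(V)=\sup_{\tau\ge1}\kappa\big(V,(\tau,\tau+2)\big).
\]
Near the vertex we use the smallest number $\delta=\delta(V,\Lambda)$ with the following property: for each $y\in H^2(0,2)$ with $(y(0),y'(0))\in\Lambda$ there is a $u$ which satisfies the Kirchhoff conditions and
\[
\ell_Vu=-y''\ \text{ on }(0,2),\qquad\|u-y\|_{L^2(0,2)}\le\delta\|y\|_{H^2(0,2)} .
\]

\begin{prop}\label{p:two}
For every potential $V$, every realization $A$ of $\ell_V$ and every coupling $\Lambda$,
\[
c\min\{1,\ \delta(V,\Lambda)+\kappa(V)\}\le d(A,L_\Lambda)\le C\big(\delta(V,\Lambda)+\kappa(V)\big).
\]
If $\delta(V,\Lambda)+\kappa(V)\le c$, there is exactly one realization.
\end{prop}

\begin{proof}
\emph{Upper bound.} As $d\le2$, we may suppose that $\sigma=\delta(V,\Lambda)+\kappa(V)$ is small. Take a compactly supported $y\in\mathrm{dom}\,L_\Lambda$; such functions form a core. On each $J_j=(j,j+2)$, $j\ge0$, there is a $u_j$ with
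\[
\ell_Vu_j=-y'',\qquad\|u_j-y\|_{L^2(J_j)}\le C\sigma\|y\|_{H^2(J_j)} .
\]
For $j=0$ it comes from the definition of $\delta$ and satisfies the Kirchhoff conditions. For $j\ge1$ we take $u_j=-G_Vy''+\iota(y+G_0y'')$, which vanishes for large $j$.

On $(j,j+1)$, $j\ge1$, the difference $v_j=u_j-u_{j-1}$ solves the homogeneous equation, and its norm is at most $C\sigma\|y\|_{H^2(j-1,j+2)}$. Let $h_j$ correspond to $v_j$ by Lemma~\ref{l:loc}(ii). Put $u=u_0$ on $(0,1)$ and $u=u_{j-1}+G_Vh_j$ on $(j,j+1)$. The Cauchy data match at the integers, so $u$ is a compactly supported element of $\mathrm{dom}\,A$. Summing the squares of the local estimates we get
\begin{equation}\label{quasi}
\|u-y\|_{L^2}+\|\ell_Vu+y''\|_{L^2}\le C\sigma\|y\|_{H^2}=C\sigma\|(L_\Lambda\pm\I)y\|_{L^2}.
\end{equation}
For $f=(L_\Lambda-\I)y$ we have
\[
(A-\I)^{-1}f-(L_\Lambda-\I)^{-1}f=(A-\I)^{-1}\big(f-(A-\I)u\big)+u-y ,
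\]
so the upper bound follows. By \eqref{quasi}, if $C\sigma<1/2$ then no nonzero vector is orthogonal to all the functions $(\ell_V+\I)u$, or to all the $(\ell_V-\I)u$. This proves the last claim.

\emph{Lower bound.} We may suppose that $d=d(A,L_\Lambda)$ is small. Let either $J=(0,2)$ and $Y=\{y\in H^2(J):(y(0),y'(0))\in\Lambda\}$, or $J=(\tau-\frac12,\tau+2)$ with $\tau\ge1$ and $Y=H^2(J)$. In both cases there is a linear extension $y\mapsto\hat y\in\mathrm{dom}\,L_\Lambda$ with $\|\hat y\|_{H^2}\le C\|y\|_{H^2(J)}$, and $G_0$ maps $L^2(J)$ boundedly into $Y$. Let $E_0y$ be the restriction of $(A-\I)^{-1}(L_\Lambda-\I)\hat y$ to $J$. Then
\[
\|E_0y-y\|\le Cd\|y\|_{H^2(J)},\qquad\ell_VE_0y=-y''+\I(E_0y-y).
\]
Hence $X=\ell_VE_0G_0$ differs from the identity of $L^2(J)$ by $O(d)$, and the map $Ey=E_0y-\I E_0G_0X^{-1}(E_0y-y)$ satisfies
\[
\ell_VEy=-y'',\qquad\|Ey-y\|\le Cd\|y\|_{H^2(J)} .
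\]
For $J=(0,2)$ the function $Ey$ obeys the Kirchhoff conditions, so $\delta(V,\Lambda)\le Cd$.

In the other case $E$ maps $N_0(J)$ injectively into $N_V(J)$, hence onto it. Thus each $v\in N_V(J)$ is within $Cd\|v\|$ of an affine function, and therefore $\|v\|\le C\|v\|_{L^2(\tau-1/2,\tau)}$. Let $g$ be supported in $[\tau,\tau+2]$ and put $v=EG_0g-G_Vg\in N_V(J)$. To the left of $\tau$ we have $v=EG_0g-G_0g$, so $\|v\|\le Cd\|g\|$. It follows that on the interval $(\tau,\tau+2)$ we have $\|G_V-G_0\|\le Cd$, and so $\|T_V-T_0\|\le Cd$. The operator $T_V-T_0$ has rank at most $4n$. Its Hilbert--Schmidt norm, which is $\kappa(V,(\tau,\tau+2))$, is therefore also at most $Cd$.
\end{proof}

To estimate $\delta$, let $\cN_V\subset L^2(0,2)$ be the space of solutions of $\ell_Vu=0$ satisfying the Kirchhoff conditions, and let $\cN_\Lambda=\{a+bx:(a,b)\in\Lambda\}$. Denote by $\theta(V,\Lambda)$ the gap between these spaces. As both have dimension $n$, it is the largest distance from a unit vector of either one to the other. Let $G$ be a right inverse of $\ell_V$ on $(0,2)$ whose values satisfy the Kirchhoff conditions. Let $\tilde G:L^2(0,2)\to H^2(0,2)$ be a right inverse of $\ell_0$, with norm at most $C$, whose values satisfy the conditions $\Lambda$. Then
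\begin{equation}\label{delta}
c\,\theta(V,\Lambda)\le\delta(V,\Lambda)\le C\big(\theta(V,\Lambda)+\|G-\tilde G\|\big).
\end{equation}
Indeed, the first inequality is the definition of $\delta$ applied to $y\in\cN_\Lambda$. For the second, write $y=y_0-\tilde Gy''$ with $y_0\in\cN_\Lambda$ and take $u=u_0-Gy''$, where $u_0$ is the projection of $y_0$ onto $\cN_V$. The choice $G=G_V$, $\tilde G=G_0$ is always admissible, and so
\begin{equation}\label{upper}
d(A,L_\Lambda)\le C\big(\theta(V,\Lambda)+\kappa(V,(0,2))+\kappa(V)\big).
\end{equation}

\section{The operator convergence}\label{s:conv}

From now on $R=1/\eps$ and $Q_r=r^2Q(r\,\cdot)$, so that $V_\eps=\lambda(\eps)Q_R$. Since $K_{Q_r}(t,s)=r^{-1}K_Q(rt,rs)$, condition (F) says that $\kappa(Q_r)\to0$ as $r\to\infty$. Solutions of $\ell_{\lambda Q}u=0$ will be called \emph{$\lambda$-solutions}, and we write $|u|_0=|u(0)|+|u'(0)|$. We treat two settings at once: (F) with $\lambda=1$, and (D) with $\lambda\in[0,2]$. In the second one all estimates are uniform in $\lambda$.

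To a $\lambda$-solution $u$ and a large $r$ we assign coordinates $z_r(u)=(a_r(u),b_r(u))\in\C^{2n}$, with the norm $|z_r|=\max\{|a_r|,|b_r|\}$. Under (F) they are defined by $u(r\,\cdot)=\iota(a_r+b_rt)$, where $\iota$ is the map of Lemma~\ref{l:loc} for $Q_r$ on $(1,3)$. Under (D) we use instead the quasi-derivative $u^{[1]}=u'+\lambda Wu$ and put
\[
a_r=u(r)-ru^{[1]}(r),\qquad b_r=ru^{[1]}(r).
\]
The equation is then equivalent to the system
\begin{equation}\label{sys}
u'=u^{[1]}-\lambda Wu,\qquad(u^{[1]})'=\lambda Wu^{[1]}-\lambda^2W^2u .
\end{equation}
Passing to $u(r\,\cdot)$ replaces $W$ by $W_r=rW(r\,\cdot)$, and $\|W_r\|_{L^2(1,\infty)}=\omega(r)$. On each interval $(\tau,\tau+2)$ with $\tau\ge1$, the coefficients of the rescaled system thus differ from the free ones by $O(\omega(r))$ in $L^1$. Gronwall's inequality gives
\begin{equation}\label{DF}
\kappa(\lambda Q_r)\le C\omega(r),
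\end{equation}
so (D) implies (F). In both settings $z_r$ is a linear bijection for $r\ge r_0$, and
\begin{equation}\label{aff}
\|u(rt)-a_r-b_rt\|_{L^2(1,3)}\le\gamma(r)|z_r|,\qquad\gamma(r)\to0,
\end{equation}
with $\gamma=C\omega$ under (D). Comparing two such approximations on $(2r,3r)$ we find
\begin{equation}\label{step}
|z_{\sigma r}-(a_r,\sigma b_r)|\le C\big(\gamma(r)+\gamma(\sigma r)\big)|z_r|,\qquad1\le\sigma\le2 .
\end{equation}
For fixed $r_0$ the norms $|z_{r_0}(u)|$ and $|u|_0$ are equivalent. We put $\eta=1/10$.

\begin{lem}\label{l:dich}
If $r_0$ is large enough, the following holds for $r_0\le r\le R$.

{\rm(i)} Every $\lambda$-solution satisfies $c(r/R)^{\eta}|z_r|\le|z_R|\le C(R/r)^{1+\eta}|z_r|$.

{\rm(ii)} The $\lambda$-solutions with $(1+x)^{-1}u\in L^2$ form an $n$-dimensional space $\cP_\lambda$. It has a complement $\cG_\lambda$ such that for $p\in\cP_\lambda$ and $g\in\cG_\lambda$
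\begin{align*}
|z_R(p)|&\le C(R/r)^\eta|z_r(p)|,&|b_R(p)|&=o(1)|a_R(p)|,\\
|z_r(g)|&\le C(r/R)^{1-\eta}|z_R(g)|,&|a_R(g)|&=o(1)|b_R(g)|,
\end{align*}
where $o(1)$ refers to $R\to\infty$. Moreover, $|z_r(p)|+|z_r(g)|\le C|z_r(p+g)|$.
\end{lem}

\begin{proof}
By \eqref{step} it is enough to consider the scales $2^kr_0$, which we label by $k$. We have
\begin{equation}\label{rec}
z_{k+1}=(a_k,2b_k)+(e_k,f_k),\qquad|e_k|,|f_k|\le\gamma_k|z_k|,
\end{equation}
where $\gamma_k\to0$, and $\gamma_*=\sup\gamma_k$ is as small as we wish. This gives (i). If $z_k\ne0$ lies in the cone $|a|\le|b|$, then
\[
|b_{k+1}|\ge(2-\gamma_k)|b_k|,\qquad\frac{|a_{k+1}|}{|b_{k+1}|}\le\frac{|a_k|/|b_k|+\gamma_k}{2-\gamma_k}.
\]
Such a solution stays in the cone, grows at least like $(2-\gamma_*)^k$, and has $|a_k|/|b_k|\to0$. This proves the claims about $\cG_\lambda:=\{u:a_{r_0}(u)=0\}$, on which also $|a_k|\le C\gamma_*|b_k|$.

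If instead $|b_k|\le|a_k|$ for all $k$, then $|z_{k+1}|\le(1+\gamma_k)|z_k|$. By \eqref{aff}, $u\in\cP_\lambda$ means that $\sum2^{-k}|z_k|^2<\infty$, so $\cP_\lambda$ consists exactly of the solutions of this second kind. For them \eqref{rec} yields
\begin{equation}\label{bk}
b_k=-\sum_{l\ge k}2^{k-l-1}f_l,\qquad|b_k|\le C|a_k|\sup_{l\ge k}\gamma_l .
\end{equation}
Clearly $\cP_\lambda\cap\cG_\lambda=\{0\}$. A solution with $b_k=0$ satisfies $|b_l|\le|a_l|$ for all $l\le k$, because the cone is invariant. Hence any limit point of the $n$-dimensional spaces $\{u:b_k(u)=0\}$ lies in $\cP_\lambda$, and $\dim\cP_\lambda=n$. The last inequality holds because $z_r(\cP_\lambda)$ and $z_r(\cG_\lambda)$ are close to the two coordinate planes.
\end{proof}

Since $\cR\subset\cP_1$, the lemma and \eqref{aff} show that for $\chi\in\cR$ and large $R$
\begin{equation}\label{avg}
z_R(\chi)=([\chi]_\eps,0)+o(1)|[\chi]_\eps|,\qquad cR^{-\eta}|\chi|_0\le|[\chi]_\eps|\le CR^\eta|\chi|_0 .
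\end{equation}
In particular, $\chi\mapsto[\chi]_\eps$ is injective. The next lemma reduces the convergence problem to a finite-dimensional one.

\begin{lem}\label{l:red}
We have $\kappa(\lambda Q_R,(0,2))\to0$ as $R\to\infty$. Furthermore, let $\Lambda_\eps$ be couplings such that $\mathrm{dist}(z_R(u),\Lambda_\eps)\to0$, uniformly over the $\lambda(\eps)$-solutions $u$ which satisfy the Kirchhoff conditions and $|z_R(u)|=1$. Then $H_\eps$ is asymptotic to $\Lambda_\eps$.
\end{lem}

\begin{proof}
Fix a unit vector $e$ and put $u_s=K_{\lambda Q}(\cdot,s)e$. By the symmetry of the Cauchy function, the first claim follows if the integral of $|u_s(x)-(x-s)e|^2$ over $0<s<x<2R$ is $o(R^4)$. From $\kappa(\lambda Q_r)\to0$ and \eqref{aff} we get
\begin{equation}\label{us}
\int_r^{2r}|z_r(u_s)-(-se,re)|^2\,\D s=o(r^3),\qquad r\to\infty .
\end{equation}
Split the region into the strips $r<s<2r$, where $r=2^{-j}R\ge r_0$ and $j=0,1,\dots$, and a remainder contained in $s<2r_0$. For fixed $j$ the contribution of the strip is $o(R^4)$, by \eqref{us} and finitely many applications of \eqref{aff} and \eqref{step}. By \eqref{us} and Lemma~\ref{l:dich}(i) it is always at most
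\[
Cr^3R\,(R/r)^{2+2\eta}=CR^4\,2^{-j(1-2\eta)} .
\]
The remainder contributes $O(R^{3+2\eta})$. Dominated convergence in $j$ proves the first claim.

By Lemma~\ref{l:loc}(i), $u(R\,\cdot)$ is now within a relative error $o(1)$ of an affine function in $L^2(0,2)$. Comparison with \eqref{aff} on $(1,2)$ shows that we may take this function to be $a_R+b_Rt$. The hypothesis thus gives $\theta(V_\eps,\Lambda_\eps)\to0$, and \eqref{upper} applies.
\end{proof}

We shall use the following fact of linear algebra. If the Cauchy data of $p\in\cP_1$ at the origin lie within a distance $\nu$ of the Kirchhoff plane, then $|p-\psi|_0\le C\nu$ for some $\psi\in\cR$. This holds because $\cR$ is the intersection of two fixed subspaces.

\begin{proof}[Proof of Theorem~\ref{t:crit}]
If $H_\eps$ is asymptotic to some couplings, then $\kappa(Q_R)\to0$ by Proposition~\ref{p:two}, and this is (F).

Conversely, assume (F) and take $u$ as in Lemma~\ref{l:red}. Write $u=p+g$ with $p\in\cP_1$ and $g\in\cG_1$. Then $|z_R(g)|\le C$, so $|g|_0\le CR^{\eta-1}$, and there is a $\psi\in\cR$ with $|p-\psi|_0\le CR^{\eta-1}$. Hence $|z_R(p-\psi)|\le CR^{2\eta-1}$. As $a_R(g)=o(1)$, we obtain $a_R(u)=[\psi]_\eps+o(1)$. For $\chi\in\cR$ the Kirchhoff conditions give $\{\chi,u\}=0$, so by Lemma~\ref{l:loc}(i)
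\[
\la a_R(\chi),b_R(u)\ra-\la b_R(\chi),a_R(u)\ra=o(1)|z_R(\chi)| .
\]
In view of \eqref{avg} this means that $P_{M_\eps}b_R(u)=o(1)$. Thus $z_R(u)$ is within $o(1)$ of $\Lambda(M_\eps,0)$, and Lemma~\ref{l:red} completes the proof.
\end{proof}

We now assume (D) and let $\lambda$ vary. Let $u$ be a $\lambda$-solution and $\tilde u$ a $\tilde\lambda$-solution, the coordinates of each being formed with its own coupling constant. Gronwall's inequality for the rescaled system \eqref{sys} shows that for $r_0\le r\le s\le2r$
\begin{equation}\label{lip}
|z_s(u)-z_s(\tilde u)|+r^{1/2}\|u'-\tilde u'\|_{L^2(r,2r)}\le C\big(|z_r(u)-z_r(\tilde u)|+|\lambda-\tilde\lambda||z_r(u)|\big).
\end{equation}
On $[0,r_0]$ the solutions depend on $\lambda$ and on their data in a Lipschitz way in the $C^1$ norm. Taking $\tilde u=0$ we find $\|\chi'\|_{L^2(r,2r)}\le Cr^{\eta-1/2}|\chi|_0$ for $\chi\in\cR$, so the form $q$ is finite.

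\begin{lem}\label{l:lip}
Let $\lambda,\tilde\lambda\in[0,2]$. For each $p\in\cP_\lambda$ there is a $\tilde p\in\cP_{\tilde\lambda}$ such that
\[
|p-\tilde p|_0+r^{-2\eta}|z_r(p)-z_r(\tilde p)|\le C|\lambda-\tilde\lambda||p|_0,\qquad r\ge r_0 .
\]
\end{lem}

\begin{proof}
Let $A_k$ be the matrix taking $z_k$ to $z_{k+1}$ for $\tilde\lambda$-solutions. By \eqref{lip}, $z_{k+1}(p)=A_kz_k(p)+h_k$ with $|h_k|\le C|\lambda-\tilde\lambda|2^{k\eta}|p|_0$. Write $h_k=z_{k+1}(p_k+g_k)$ with $p_k\in\cP_{\tilde\lambda}$ and $g_k\in\cG_{\tilde\lambda}$, and put
\[
w_k=\sum_{l<k}z_k(p_l)-\sum_{l\ge k}z_k(g_l).
\]
Then $w_{k+1}=A_kw_k+h_k$, and Lemma~\ref{l:dich}(ii) gives $|w_k|\le C|\lambda-\tilde\lambda|(k+1)2^{k\eta}|p|_0$. Hence $z_k(p)-w_k$ are the coordinates of a $\tilde\lambda$-solution $\tilde p$, which belongs to $\cP_{\tilde\lambda}$ because of its slow growth. The estimate follows from \eqref{lip}.
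\end{proof}

The constant resonant solutions form a subspace of $\C^n$ which is annihilated by $Q$ and $W$. It reduces $H_\eps$, $L_{\Lambda_\eps}$ and $H$, all of which act on it as the Neumann Laplacian. On its orthogonal complement we have a problem of the same type, cf.\ Remark~\ref{rems}(d). In the proofs of Theorems~\ref{t:main} and \ref{t:rate} we therefore may and do assume that there is no nonzero constant resonant solution, so that
\begin{equation}\label{coer}
q(\psi,\psi)\ge c|\psi|_0^2,\qquad\psi\in\cR .
\end{equation}

\begin{lem}\label{l:key}
Let $\mu=\lambda-1$ be small and $R$ large. Let $u=p+g$ be a $\lambda$-solution satisfying the Kirchhoff conditions, where $p\in\cP_\lambda$, $|z_R(p)|\le C$, and $|z_r(g)|\le C(r/R)^{1-\eta}$ for $r_0\le r\le R$. Then there is a $\psi\in\cR$ such that
\begin{equation}\label{key1}
|\mu||p|_0\le CR^{3\eta-1},\qquad|z_R(p)-z_R(\psi)|\le CR^{-1/2},
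\end{equation}
and for all $\chi\in\cR$
\begin{equation}\label{key2}
\big|\la\chi(R),b_R(u)\ra-\lambda\la b_R(\chi),u(R)\ra+\mu R\,q(\chi,\psi)\big|\le C|\mu|R^{3\eta}|\chi|_0 .
\end{equation}
\end{lem}

\begin{proof}
We have $|p|_0\le CR^\eta$ and $|g|_0\le CR^{\eta-1}$. Put $\nu=R^{\eta-1}+|\mu||p|_0$. The solution $\tilde p\in\cP_1$ of Lemma~\ref{l:lip} satisfies the Kirchhoff conditions up to $C\nu$. Hence there is a $\psi\in\cR$ with
\[
|p-\psi|_0\le C\nu,\qquad|z_r(p)-z_r(\psi)|\le C\nu r^{2\eta},\qquad|\psi|_0\le CR^\eta .
\]
By \eqref{lip}, for $r_0\le r\le R$ the $L^2(r,2r)$ norms of $p'-\psi'$ and $g'$ are at most $C\nu r^{2\eta-1/2}$ and $Cr^{1/2-\eta}R^{\eta-1}$, respectively. We multiply these bounds by the one for $\chi'$ and sum over dyadic intervals. Since also $\int_R^\infty|\chi'||\psi'|\le CR^{3\eta-1}|\chi|_0$, we obtain
\begin{equation}\label{int}
\Big|\int_0^R\la\chi',u'\ra\,\D x-q(\chi,\psi)\Big|\le C(\nu+R^{3\eta-1})|\chi|_0 .
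\end{equation}
The function $\la\chi,u'\ra-\lambda\la\chi',u\ra=\la\chi,u^{[1]}\ra-\lambda\la\chi^{[1]},u\ra$ vanishes at the origin, and its derivative is $-\mu\la\chi',u'\ra$. Therefore
\begin{equation}\label{ident}
\la\chi(R),b_R(u)\ra-\lambda\la b_R(\chi),u(R)\ra=-\mu R\int_0^R\la\chi',u'\ra\,\D x .
\end{equation}
The left-hand side is at most $CR^\eta|\chi|_0$. Choosing $\chi=\psi$ and using \eqref{coer} and \eqref{int}, we get $|\mu||\psi|_0\le C(R^{3\eta-1}+|\mu|\nu)$. Consequently
\[
\nu\le R^{\eta-1}+|\mu||\psi|_0+C|\mu|\nu\le C(R^{3\eta-1}+|\mu|\nu),
\]
and $\nu\le CR^{3\eta-1}$ for small $\mu$. This gives \eqref{key1}, because $5\eta-1=-1/2$. Now \eqref{key2} follows from \eqref{int} and \eqref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Take $u$ as in Lemma~\ref{l:red} and write $u=p+g$ with $p\in\cP_{\lambda(\eps)}$ and $g\in\cG_{\lambda(\eps)}$. Then Lemma~\ref{l:key} applies, and $a_R(u)=a_R(p)+o(1)$.

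If $|\mu|\le R^{-1/2}$, the right-hand side of \eqref{key2} is at most $CR^{4\eta-1/2}|[\chi]_\eps|=o(1)|[\chi]_\eps|$. From \eqref{avg}, \eqref{key1} and \eqref{key2} we then obtain
\[
a_R(u)=[\psi]_\eps+o(1),\qquad P_{M_\eps}b_R(u)=B_\eps[\psi]_\eps+o(1),
\]
so $z_R(u)$ is within $o(1)$ of $\Lambda_\eps$.

If $|\mu|>R^{-1/2}$, then $|z_R(p)|\le CR^\eta|p|_0\le CR^{4\eta-1/2}$ by \eqref{key1}, and so $a_R(u)=o(1)$. By \eqref{coer} and \eqref{avg}, $B_\eps$ is invertible with $\|B_\eps^{-1}\|\le CR^{2\eta-1/2}$. Hence $z_R(u)$ is within $o(1)$ of $(B_\eps^{-1}P_{M_\eps}b_R(u),b_R(u))\in\Lambda_\eps$. In both cases Lemma~\ref{l:red} gives the result.

(b) Since $\omega(s)\le\sqrt2\,\omega(r)$ for $r\le s\le2r$, the hypothesis implies $\sum\gamma_k<\infty$ in \eqref{rec}. On $\cP_\lambda$ we have $|a_{k+1}-a_k|\le\gamma_k|a_k|$. Hence $a_k$ tends to a limit whose norm is comparable with $|p|_0$, and $b_k\to0$. Thus $p(\infty)$ exists, $M_\eps\to M$ and $\Lambda_\eps\to\Lambda(M,B)$. In the Faddeev--Marchenko class we take $W=\int_x^\infty Q$. Minkowski's inequality gives $\omega(x)\le x^{1/2}\int_x^\infty s^{1/2}|Q|\,\D s$, whence $\omega\to0$ and $\int_0^\infty\omega\,x^{-1}\D x\le2\int_0^\infty s|Q|\,\D s$.
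\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
Let $J=(\frac12,5)$ and $\xi^2=-\I$. Choose a matrix function $Y\in C_0^\infty(0,\infty)$ equal to $\E^{\xi t}I$ on $J$, and put $U=(H_\eps-\I)^{-1}(-Y''-\I Y)$ columnwise. The columns of $Y$ belong to every $\mathrm{dom}\,L_\Lambda$. Hence $U\to\E^{\xi t}I$ in $L^2(J)$, and $V_\eps U=U''+\I U$ on $J$.

Let $\phi\in C_0^\infty(J)$ be real and equal to one on $[1,4]$. For a column $u$ of $U$, integration by parts gives
\[
\int_J\big(|(\phi u)'|^2+\phi^2\la u,(V_\eps)_+u\ra\big)\D t=\int_J\big(\phi'^2|u|^2+\phi^2\la u,(V_\eps)_-u\ra\big)\D t .
\]
As $\int_J|(V_\eps)_-|\le C$, the right-hand side is at most $C+C\|\phi u\|_\infty^2\le C+\frac12\|(\phi u)'\|^2$. Thus $U$ is bounded in $H^1(1,4)$, so it converges uniformly on $[1,4]$. The bound on $\int_1^4\mathrm{tr}\,U^*(V_\eps)_+U$ then yields $\int_1^4|V_\eps|\le C$. It follows that
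\[
V_\eps\E^{\xi t}=U''+\I U+V_\eps(\E^{\xi t}I-U)\to0
\]
in the sense of distributions on $(1,4)$.

We have shown that $\int_R^{4R}|Q|\le C/R$. Hence $\int_x^\infty|Q|=O(1/x)$, and we may put $W=\int_x^\infty Q$. The functions $W_R$ are uniformly bounded and have uniformly bounded variation on $(1,4)$, so they are precompact in $L^2(1,4)$. Since $W_R'=-Q_R\to0$, there are bounded constant matrices $c_R$ with $\|W_R-c_R\|_{L^2(1,4)}\to0$. The identity $W_{2R}(t)=2W_R(2t)$ on $(1,2)$ gives $c_{2R}-2c_R\to0$, and boundedness forces $c_R\to0$. Therefore $\omega(R)^2=\sum_{j\ge0}4^{-j}\|W_{4^jR}\|^2_{L^2(1,4)}\to0$, which is (D).

Finally, assume (D) and $Q\ge-Cx^{-2}I$. Then $W+Cx^{-1}I$ is nonincreasing for large $x$. For fixed $h\in(0,\frac12)$ the means of $W$ over $(x-hx,x)$ and $(x,x+hx)$ are $o(1/x)$. Comparing $W(x)$ with them we find $\limsup x|W(x)|\le Ch$. Hence $xW(x)\to0$, and $W=\int_x^\infty Q$. The converse is obvious.
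\end{proof}

We close this section by determining which couplings can be obtained.

\begin{prop}\label{p:att}
A coupling $\Lambda(M,B)$ is the limit of a family \eqref{Heps} with $Q$ satisfying {\rm(D)} if and only if $B\ge0$ or $B\le0$. One can take $\lambda(\eps)=1\mp\eps$ and a bounded $Q$, which has compact support if $B$ is invertible.
\end{prop}

\begin{proof}
By \eqref{Beps} the form $\la a,b\ra=\la a,B_\eps a\ra$ is semidefinite on $\Lambda_\eps$, and this property passes to the limit.

Conversely, let $\pm B\ge0$. Choose an orthonormal basis $e_1,\dots,e_n$ of $\C^n$ such that $e_1,\dots,e_m$ span $M$ and $Be_j=\pm\beta_je_j$ for $j\le m$. On $(0,1)$ let $Q$ be $-\pi^2/4$ on $\C\one$ and $-\pi^2$ on $\one^\perp$. The solutions satisfying the Kirchhoff conditions are $u=v\cos\frac{\pi x}2+w\sin\pi x$ with $v\in\C\one$ and $w\perp\one$. They have $u(1)=0$, an arbitrary $u'(1)$, and $\int_0^1|u'|^2=\frac12|u'(1)|^2$.

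For $x>1$ put $Qe_j=(\varphi_j''/\varphi_j)e_j$, where $\varphi_j$ is smooth, positive, and equal to $x-1$ near $x=1$. For $j>m$ we take $\varphi_j=x-1$. If $j\le m$ and $\beta_j=0$, we take $\varphi_j=\log x$ for large $x$. If $\beta_j>0$, we take $\varphi_j$ eventually constant and such that
\[
\tfrac12+\int_1^\infty\varphi_j'^2\,\D x=\beta_j\varphi_j(\infty)^2 .
\]
This can be arranged by replacing $\varphi_j(1+s)$ by $T\varphi_j(1+s/T)$ with a suitable $T>0$. Then (D) holds, and for $x>1$ the resonant solutions are the combinations of $\varphi_je_j$ with $j\le m$. Hence $M_\eps=M$. For $\lambda(\eps)=1\mp\eps$ formula \eqref{Beps} gives $B_\eps e_j=\pm(\frac12+\int_1^\infty\varphi_j'^2)[\varphi_j]_\eps^{-2}e_j\to Be_j$.
\end{proof}

For example, the symmetric $\delta'$ coupling, for which $M=\C^n$ and $B=\beta^{-1}\one\one^*$, is attainable with a non-diagonal potential.

\section{The convergence rate}

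This section contains the proof of Theorem~\ref{t:rate}. We write $\lambda=\lambda(\eps)$ and $\rho_p=\rho_p(\eps)$, and note that $\eps+\eps^\alpha\le C\rho_1\le C\rho_2$ and $\sqrt\eps\le C\rho_2$. By \eqref{DF} we have $\kappa(V_\eps)\le C\rho_1$, so only the neighborhood of the vertex needs attention.

Now $\gamma_k\le C2^{-k\alpha}$ in \eqref{rec}. By \eqref{bk} and the proof of Theorem~\ref{t:main}(b), there is a matrix $\lambda$-solution $F$ whose columns span $\cP_\lambda$ and which satisfies
\[
|F(x)-I|+|xF^{[1]}(x)|\le C(1+x)^{-\alpha} .
\]
The constant matrix $F^*F'-F'^*F=F^*F^{[1]}-F^{[1]*}F$ is therefore zero. Fix $r_1$ such that $F^{-1}$ is uniformly bounded on $[r_1,\infty)$. Then $Z(x)=F(x)\int_{r_1}^x(F^*F)^{-1}\D s$ is another solution, which we continue to $[0,\infty)$. It satisfies
\[
|Z(x)-xI|\le C+C\int_0^x(1+s)^{-\alpha}\D s,\qquad|Z^{[1]}(x)-I|\le C(1+x)^{-\alpha},
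\]
and checking the initial data shows that $K_{\lambda Q}(x,s)=Z(x)F(s)^*-F(x)Z(s)^*$. For $F_\eps=F(\cdot/\eps)$ and $Z_\eps=\eps Z(\cdot/\eps)$ we get
\begin{equation}\label{FZ}
\|F_\eps-I\|_{L^2(0,2)}\le C\rho_2,\qquad\sup_{0<t<2}|Z_\eps(t)-tI|\le C\rho_1 .
\end{equation}
In particular, $\kappa(V_\eps,(0,2))\le C\rho_2$.

\medskip\noindent\emph{Upper bound in} (b). Let $u=Fa+\eps Zb$ satisfy the Kirchhoff conditions, with $|a|+|b|=1$. By \eqref{FZ}, $u(R\,\cdot)$ is within $C\rho_2$ of $a+bt$ in $L^2(0,2)$. We apply Lemma~\ref{l:key} to $p=Fa$ and $g=\eps Zb$. Here $\mu R=\lambda_1+O(\eps)$, $z_R(p)=(a,0)+O(\eps^\alpha)$ and $b_R(u)=b+O(\eps^\alpha)$, while $z_R(\chi)=(\chi(\infty),0)+O(\eps^\alpha)|\chi|_0$ for $\chi\in\cR$. Thus \eqref{key1} and \eqref{key2} become
\[
a=\psi(\infty)+O(\rho_2),\qquad\la\chi(\infty),b\ra=-\lambda_1q(\chi,\psi)+O(\rho_2)|\chi|_0 .
\]
Hence $(a,b)$ is within $C\rho_2$ of $\Lambda(M,B)$. This gives $\theta(V_\eps,\Lambda(M,B))\le C\rho_2$, and \eqref{upper} applies.

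\medskip\noindent\emph{Upper bound in} (a). After the constant solutions have been split off, $\cR=\{0\}$ and the limit coupling $\Lambda$ is the Dirichlet one. By Lemma~\ref{l:lip}, $\cP_\lambda$ is uniformly transversal to the Kirchhoff plane for small $\eps$. Hence the solutions satisfying the Kirchhoff conditions are spanned by the columns of $\Phi=Z+FX$, with a uniformly bounded matrix $X$. Their Wronskians vanish, which means that $X=X^*$. Therefore $K_{\lambda Q}(x,s)=\Phi(x)F(s)^*-F(x)\Phi(s)^*$.

The function $\Phi_\eps=\eps\Phi(\cdot/\eps)$ is uniformly within $C\rho_1$ of $tI$ on $(0,2)$, so $\theta(V_\eps,\Lambda)\le C\rho_1$. In \eqref{delta} we take for $\tilde G$ the operator with the kernel $\min\{t,s\}I$, and we put $Gg=G_{V_\eps}g+\Phi_\eps\int_0^2F_\eps^*g\,\D s$. The kernel of $G$ is $F_\eps(t)\Phi_\eps(s)^*$ for $s<t$ and $\Phi_\eps(t)F_\eps(s)^*$ for $s>t$. For $s<t<2$,
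\[
|F_\eps(t)\Phi_\eps(s)^*-sI|\le C\rho_1+Ct(1+t/\eps)^{-\alpha}\le C\rho_1,
\]
and the case $s>t$ is symmetric. Thus $\delta(V_\eps,\Lambda)\le C\rho_1$, and Proposition~\ref{p:two} gives the bound.

\medskip\noindent\emph{Lower bound in} (b). By Proposition~\ref{p:two} and \eqref{delta}, $d(H_\eps,H)\ge c\,\theta$, so it is enough to bound the gap from below. A nonconstant $\psi\in\cR$ is bounded, hence it is not affine on some interval $(0,T)$. Let $u$ be the $\lambda$-solution with the same Cauchy data at the origin. By Lemma~\ref{l:lip} it is the sum of a bounded element of $\cP_\lambda$ and a solution with data of order $\eps$. Hence $|u|\le C$ on $(0,2R)$. Since $u\to\psi$ uniformly on $(0,T)$, the distance of $u(R\,\cdot)$ from the affine functions in $L^2(0,\eps T)$ is at least $c\sqrt\eps$. Thus $\theta\ge c\sqrt\eps$.

\medskip\noindent\emph{Sharpness.} Let $\lambda\equiv1$ and $Q=(\varphi''/\varphi)I$, where $\varphi>0$ is smooth and constant near the origin. Then $\varphi\one$ is a solution satisfying the Kirchhoff conditions. Both choices of $\varphi$ below give $Q=O(x^{-2-\alpha})$.

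For (b) take $\varphi=1+x^{-\alpha}$ for large $x$. If $\alpha<\frac12$, the distance of $\varphi(R\,\cdot)$ from the affine functions in $L^2(1,2)$ is $c\eps^\alpha$. If $\alpha=\frac12$, the function $\varphi(R\,\cdot)-1$ has norm of order $(\eps|\log\eps|)^{1/2}$ in $L^2(0,2)$. Its projection onto the affine functions is bounded by a multiple of its $L^1$ norm, which is $O(\sqrt\eps)$. The case $\alpha>\frac12$ is covered by the lower bound above. In all cases $\theta\ge c\rho_2$.

For (a) take $\varphi=x+\int_0^x(1+s)^{-\alpha}\D s$ for large $x$. The space $\cP_1$ consists of the functions $\varphi\int_x^\infty\varphi^{-2}\D s\cdot e$ with $e\in\C^n$. The scalar factor and its derivative are both nonzero at the origin, so $\cR=\{0\}$. On $[1,2]$ the functions $(\eps\varphi(t/\eps)-t)/\rho_1$ converge uniformly to $t^{\max\{1-\alpha,0\}}$, which is not a multiple of $t$. Hence $\theta\ge c\rho_1$, and the proof of Theorem~\ref{t:rate} is complete.\qed

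\section{Convergence of scattering matrices}

To prove Theorem~\ref{t:scat} we describe the scattering solution on $(1,2)$ in two ways, starting once from infinity and once from the vertex. All estimates are uniform for $k$ in a compact subset of $(0,\infty)$.

Under the hypotheses of the theorem $W=\int_x^\infty Q$, and for $X\ge1$ we have $|W_R(X)|+\int_X^\infty|V_\eps|\le C/X$. The Volterra equations for the Jost solutions then give
\[
f_\pm(X)=\E^{\pm\I kX}I+O(1/X),\qquad f_\pm^{[1]}(X)=\pm\I k\E^{\pm\I kX}I+O(1/X),
\]
uniformly in $\eps$. On $[1,X]$ they solve the rescaled system \eqref{sys} with the term $-k^2u$ added to the second equation. For fixed $X$ its coefficients converge in $L^1$ to the free ones, and the free transfer matrices are bounded independently of $X$. Letting first $\eps\to0$ and then $X\to\infty$, we see that $f_\pm\to\E^{\pm\I kx}I$ uniformly on $[1,2]$. Thus, for a unit vector $e$, the solution $u=f_-e+f_+\cS_\eps e$ satisfies
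\begin{equation}\label{out}
u=\E^{-\I kx}e+\E^{\I kx}\cS_\eps e+o(1)\quad\text{on }[1,2].
\end{equation}

On $(0,2)$ the function $(1-k^2G_{V_\eps})u$ belongs to $\cN_{V_\eps}$. By Theorem~\ref{t:main}, Proposition~\ref{p:two} and \eqref{delta} we have $\theta(V_\eps,\Lambda_\eps)\to0$, and $G_{V_\eps}\to G_0$ in norm by Lemma~\ref{l:red}. Since $G_0$ is a Volterra operator, $1-k^2G_0$ is invertible. Hence $\|u-y\|_{L^2(0,2)}=o(1)\|y\|_{L^2(0,2)}$ for some $y\in(1-k^2G_0)^{-1}\cN_{\Lambda_\eps}$. This $y$ solves $-y''=k^2y$ with the conditions $\Lambda_\eps$, so
\[
y=\E^{-\I kx}e'+\E^{\I kx}\cS_{\Lambda_\eps}e'
\]
for some $e'\in\C^n$. Comparison with \eqref{out} gives $e'=e+o(1)$ and $\cS_{\Lambda_\eps}e'=\cS_\eps e+o(1)$. This proves Theorem~\ref{t:scat}.\qed

\medskip

We end with a consequence for the unscaled operator. If $\lambda\equiv1$, then $\cS_\eps(k)=\cS_1(\eps k)$, and the scattering matrix of $\Lambda(M,0)$ is $2P_M-I$. Theorem~\ref{t:scat} then says that
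\[
\cS_1(k)=2P_{M_k}-I+o(1),\qquad k\to0 .
\]
In the Faddeev--Marchenko class $M_k$ converges, in agreement with the continuity of the scattering matrix proved in \cite{AKW}. Outside this class the formula remains valid while the continuity may fail: for the third potential of Remark~\ref{rems}(b) the transmission probability has no limit at zero energy.

\end{document}
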